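\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A formula for nontrivial homeomorphisms]{A formula for nontrivial
homeomorphisms of \v{C}ech--Stone remainders}
\author{Claude}
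\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vignati's theorem that $C_b(X,A)/C_0(X,A)$ has
$2^{\aleph_1}$ automorphisms when $X$ is flexible and $\mathfrak d=\aleph_1$.
The automorphisms are given by a formula in terms of a dominating family and
the classical coherent sequence of injections of countable ordinals into
$\NN$. The formula also shows that $\mathfrak d=\aleph_1$ alone yields
nontrivial homeomorphisms of $\beta X\setminus X$ for every noncompact
metrizable manifold $X$ of positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X^*=\beta X\setminus X$ be the \v{C}ech--Stone remainder of a locally
compact noncompact space $X$. A homeomorphism of $X^*$ is called
\emph{trivial} when it is the restriction of $\beta F$ for some continuous
$F\colon X\to X$. For Polish $X$ one expects the Continuum Hypothesis (CH) to
produce nontrivial homeomorphisms. Forcing axioms, by contrast, imply that
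every homeomorphism of $X^*$ is induced by a continuous map defined outside a
compact subset of $X$ (\cite{Vig22}).

The first result under CH is due to Rudin (\cite{Rud56}), who found
$2^{\mathfrak c}$ homeomorphisms of $\NN^*$. Yu treated the real line (see
\cite[\S 9]{Har92}), and Farah and Shelah (\cite{FS16}) used countable
saturation to treat spaces exhausted by compact sets whose boundaries have
bounded finite size. The case of $\RR^n$ for $n\geq 2$, and of manifolds in
general, was settled by Vignati (\cite{Vig17}). We reprove his result in the
following form. Here $\mathfrak d$ is the dominating number, which equals
$\aleph_1$ under CH.

\begin{theoremi}\label{thmi:A}
Suppose that $\mathfrak d=\aleph_1$, and let $X$ be a noncompact metrizable
manifold of positive dimension. Then $X^*$ has at least $2^{\aleph_1}$
nontrivial homeomorphisms. Under CH it therefore has at least
$2^{\mathfrak c}$ of them.
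\end{theoremi}

The main theorem of \cite{Vig17} concerns the C*-algebras
\[
Q(X,A)=C_b(X,A)/C_0(X,A),
\]
where $A$ is any nonzero C*-algebra. For unital $A$ this is the corona of
$C_0(X,A)$, and $Q(X,\CC)\cong C(X^*)$. The theorem (\cite[Theorem
3.1]{Vig17}) provides $2^{\aleph_1}$ automorphisms of $Q(X,A)$ whenever $X$ is
flexible, $\mathfrak d=\aleph_1$ and $2^{\aleph_0}<2^{\aleph_1}$. Flexibility
means, roughly, that $X$ has disjoint compact subsets $Y_n$ tending to
infinity, each supporting homeomorphisms $\phi_{n,m}\neq\Id$ which converge to
the identity as $m\to\infty$.

Vignati's proof (see also \cite[\S 3.3]{VigTh}) is of the same type as the
constructions of Farah (\cite{Far11}) and Coskey and Farah (\cite{CF14}), which
grew out of the work of Phillips and Weaver on the Calkin algebra
(\cite{PW07}). It filters $Q(X,A)$ by subalgebras defined by moduli of
continuity, along a rapidly growing scale adapted to the $\phi_{n,m}$. It then
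builds a binary tree of homeomorphisms of height $\omega_1$, composing at
successor stages and diagonalizing at limit stages, while maintaining estimates
on the distances between the homeomorphisms on each branch. For later accounts
of the subject see \cite{FGVV} and \cite{Far26}. We know of no essentially
different proof in the literature.

Our proof needs no filtration, no scale, no tree of homeomorphisms and no
estimates on compositions. We start from injections
$e_\alpha\colon\alpha\to\NN$, for $\alpha<\omega_1$, any two of which disagree
at only finitely many points. Given $P\subseteq\omega_1$, the $\alpha$-th
approximation to our automorphism applies, for each $\xi\in P\cap\alpha$, the
single map $\phi_{n,m}$ with
\[
n=e_\alpha(\xi),\qquad
m=\max\{f_\eta(n)\mid \eta\leq\xi,\ e_\alpha(\eta)\leq n\},
\]
where $\{f_\eta\}_{\eta<\omega_1}$ is an arbitrary dominating family. These
maps have disjoint supports. The approximations are eventually constant at each
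element of $Q(X,A)$, and their limit remembers $P$ up to a finite set. The only
transfinite recursion left is the textbook construction of the $e_\alpha$. It
takes place in ZFC, involves neither $X$ nor the $f_\eta$, and is included
below. The inequality $2^{\aleph_0}<2^{\aleph_1}$, which gives nontriviality by
counting, is not needed even for that purpose: we check directly that every
uncountable $P$ gives a nontrivial homeomorphism.

Several ingredients are borrowed. From \cite{Vig17} we take the notion of
flexibility, the observation that each element of $Q(X,A)$ is fixed by all
sufficiently small motions of the $Y_n$, and the plan of obtaining an
automorphism as a limit of $\omega_1$ trivial ones. The $e_\alpha$ come from the
standard construction of an Aronszajn tree (\cite[Theorem II.5.9]{Kun80}). The
finite sets $\{\eta\mid e_\alpha(\eta)\leq n\}$, and their use together with an
$\omega_1$-sequence in $\NN^\NN$, are familiar from Todorcevic's work
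(\cite{Tod89}, \cite{Tod07}). The closest combinatorial relatives of our
approximations are the nontrivial coherent families of functions on subsets of
$\NN\times\NN$ obtained from $\mathfrak d=\aleph_1$ by Dow, Simon and Vaughan
(\cite{DSV89}; see also \cite{Bek91} and \cite{Cas24}).

Section~\ref{sec:prel} fixes the notation and proves two elementary lemmas. In
Section~\ref{sec:main} we prove Vignati's theorem (Theorem~\ref{thm:main}) and
then deduce Theorem~\ref{thmi:A}.

\section{Preliminaries and notation}\label{sec:prel}

Throughout, $(X,d)$ is a locally compact noncompact metric space, $A$ is a
nonzero C*-algebra, and $\pi\colon C_b(X,A)\to Q(X,A)$ is the quotient map. We
do not assume that $A$ is unital or separable. A homeomorphism of $X$ is
\emph{supported on} $Y\subseteq X$ if it fixes every point outside $Y$. It then
maps $Y$ onto $Y$.

\begin{definition}\label{def:flexible}
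The space $X$ is \emph{flexible} if there are pairwise disjoint compact sets
$Y_n\subseteq X$ and maps $\phi_{n,m}\in\Homeo(X)\setminus\{\Id\}$ supported on
$Y_n$, for $n,m\in\NN$, such that
\begin{enumerate}[label=(\arabic*)]
\item each compact subset of $X$ meets only finitely many $Y_n$;
\item $\lim_{m\to\infty}\sup_{x\in X} d(x,\phi_{n,m}(x))=0$ for every $n$.
\end{enumerate}
\end{definition}

In \cite[Definition 2.1]{Vig17} the $\phi_{n,m}$ are homeomorphisms of $Y_n$
fixing its boundary pointwise, $X$ is Polish, and the convergence in (2) is
monotone. Extending these maps by the identity, we see that a space flexible in
that sense is flexible in ours.

\begin{remark}\label{rem:manifolds}
As noted in \cite[Remark 2.2]{Vig17}, a noncompact metrizable manifold $X$ of
positive dimension is flexible. To see this, take a sequence of distinct points
with no accumulation point, and surround them by pairwise disjoint open balls
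$U_n$ with radii tending to $0$. A compact set meets only finitely many $U_n$.
Identify an open subset of $U_n$ with a Euclidean space, let $Y_n$ be its closed
unit ball, and put $\phi_{n,m}(x)=|x|^{1/(m+1)}x$ for $x\in Y_n$.
\end{remark}

\emph{Almost all} means all but finitely many. We write $s\subseteq^* t$ if
$s\setminus t$ is finite, and $s=^*t$ if $s\subseteq^*t$ and $t\subseteq^*s$.
Functions are identified with their graphs, and $p[S]$ is the image of a set
$S$ under a function $p$. Let $\mathcal S$ be the set of partial functions from
$\NN$ to $\NN$. For $f\in\NN^\NN$ and $s\in\mathcal S$, we write $f\leq^* s$ if
$f(n)\leq s(n)$ for almost all $n\in\dom(s)$. A family in $\NN^\NN$ is
\emph{dominating} if every $f\in\NN^\NN$ is $\leq^*$ one of its members, and
$\mathfrak d$ is the least size of such a family.

Suppose that $X$ is flexible, and fix $Y_n$ and $\phi_{n,m}$ as in
Definition~\ref{def:flexible}. For $s\in\mathcal S$ define
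\[
h_s(x)=\begin{cases}
\phi_{n,s(n)}(x)&\text{if }x\in Y_n\text{ and }n\in\dom(s),\\
x&\text{otherwise.}
\end{cases}
\]
The family $\{Y_n\}$ is locally finite, so $h_s$ is a homeomorphism of $X$.
Hence
\[
\Psi_s(\pi(g))=\pi(g\circ h_s)
\]
defines an automorphism of $Q(X,A)$. If $s\in\mathcal S$ is the disjoint union
of $t$ and $u$, then $h_t$ and $h_u$ are supported on disjoint sets and
\begin{equation}\label{eq:union}
\Psi_s=\Psi_t\Psi_u=\Psi_u\Psi_t.
\end{equation}
If $u$ is finite, then $h_u$ is supported on a compact set and $\Psi_u=\Id$. It
follows that $\Psi_s=\Psi_t$ whenever $s=^*t$.

The first lemma isolates the topological facts we need; compare
\cite[Proposition 2.3 and Lemma 2.4]{Vig17}.

\begin{lemma}\label{lem:moves}
The automorphisms $\Psi_s$ have the following properties.
\begin{enumerate}[label=(\arabic*)]
\item\label{it:fix} For every $q\in Q(X,A)$ there is $f\in\NN^\NN$ such that
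$\Psi_s(q)=q$ whenever $f\leq^*s$.
\item\label{it:separate} For every infinite $s\in\mathcal S$ there is
$q\in Q(X,A)$ such that $\Psi_t(q)\neq\Psi_u(q)$ whenever $s\subseteq^*t$ and
$\dom(s)\cap\dom(u)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q=\pi(g)$. Since $g$ is uniformly continuous on $Y_n$, there is $f(n)$
such that $\norm{g\circ\phi_{n,m}-g}\leq 2^{-n}$ for all $m\geq f(n)$. If
$f\leq^*s$, then $g\circ h_s-g$ vanishes outside $\bigcup_n Y_n$ and has norm
at most $2^{-n}$ on $Y_n$ for almost all $n$. So it belongs to $C_0(X,A)$.

(2) For $n\in\dom(s)$ pick $x_n\in Y_n$ such that $y_n=h_s(x_n)\neq x_n$. The
sets $\{x_n\}_n$ and $\{y_n\}_n$ are closed and disjoint. Fix a nonzero
$a\in A$. Urysohn's lemma gives $g\in C_b(X,A)$ with $g(x_n)=0$ and $g(y_n)=a$
for all $n\in\dom(s)$. For $t$ and $u$ as in the statement,
$g\circ h_t-g\circ h_u$ takes the value $a$ at almost all the $x_n$, so it is
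not in $C_0(X,A)$. Thus $q=\pi(g)$ works.
\end{proof}

The second lemma is classical. We give the usual argument, as in the proof of
\cite[Theorem II.5.9]{Kun80}.

\begin{lemma}\label{lem:injections}
There are injections $e_\alpha\colon\alpha\to\NN$, for $\alpha<\omega_1$, such
that $e_\alpha\restriction\gamma=^*e_\gamma$ whenever $\gamma<\alpha$.
\end{lemma}

\begin{proof}
We proceed by recursion, keeping all ranges coinfinite. Let $e_0=\emptyset$,
and let $e_{\alpha+1}$ extend $e_\alpha$ by an unused value.

For a limit $\alpha$, take $\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$. We
choose injections $t_k\colon\alpha_k\to\NN$ with $t_k=^*e_{\alpha_k}$ and
$t_k\subseteq t_{k+1}$, starting from $t_0=e_{\alpha_0}$. Extending $t_k$ by
the values of $e_{\alpha_{k+1}}$ on $\alpha_{k+1}\setminus\alpha_k$ gives a
finite modification of $e_{\alpha_{k+1}}$. So only finitely many of the new
values lie in the range of $t_k$, and we obtain $t_{k+1}$ by replacing these
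with distinct unused numbers. Let $t=\bigcup_k t_k$. Put
$e_\alpha(\alpha_k)=t(\alpha_{2k})$ for all $k$, and $e_\alpha=t$ elsewhere.
Then $e_\alpha$ is injective, omits every $t(\alpha_{2k+1})$, and satisfies
$e_\alpha\restriction\alpha_k=^*t_k=^*e_{\alpha_k}$ for all $k$.
\end{proof}

\section{The construction}\label{sec:main}

We now prove \cite[Theorem 3.1]{Vig17}, omitting its hypothesis
$2^{\aleph_0}<2^{\aleph_1}$.

\begin{theorem}\label{thm:main}
Suppose that $\mathfrak d=\aleph_1$. If $X$ is flexible and $A$ is a nonzero
C*-algebra, then $Q(X,A)$ has at least $2^{\aleph_1}$ automorphisms. Under CH
it therefore has at least $2^{\mathfrak c}$ of them.
\end{theorem}

\begin{proof}
Fix a dominating family $\{f_\eta\}_{\eta<\omega_1}$ and injections $e_\alpha$
as in Lemma~\ref{lem:injections}. For $\alpha<\omega_1$ define
$p_\alpha\colon\alpha\to\NN\times\NN$ by $p_\alpha(\xi)=(n,m)$, where
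\begin{equation}\label{eq:formula}
n=e_\alpha(\xi),\qquad
m=\max\{f_\eta(n)\mid \eta\leq\xi,\ e_\alpha(\eta)\leq n\}.
\end{equation}
As $e_\alpha$ is injective, the maximum is taken over finitely many $\eta$, one
of which is $\xi$. For the same reason $p_\alpha[S]\in\mathcal S$ for every
$S\subseteq\alpha$.

\begin{claim}\label{claim:formula}
If $\gamma<\alpha<\omega_1$, then $p_\alpha\restriction\gamma=^*p_\gamma$ and
$f_\gamma\leq^*p_\alpha[\alpha\setminus\gamma]$.
\end{claim}

\begin{proof}
Let $D\subseteq\gamma$ be the finite set on which $e_\alpha$ and $e_\gamma$
disagree, and let $N$ bound both functions on $D$. For almost all $\xi<\gamma$
we have $n:=e_\gamma(\xi)>N$. Then $\xi\notin D$, so $e_\alpha(\xi)=n$.
Moreover, for $\eta\leq\xi$, the conditions $e_\alpha(\eta)\leq n$ and
$e_\gamma(\eta)\leq n$ coincide if $\eta\notin D$ and both hold if $\eta\in D$.
Hence $p_\alpha(\xi)=p_\gamma(\xi)$.

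For the second assertion, almost all $\xi\in\alpha\setminus\gamma$ satisfy
$e_\alpha(\gamma)\leq e_\alpha(\xi)$, and for these $f_\gamma(n)$ is one of the
terms of the maximum in \eqref{eq:formula}.
\end{proof}

For $P\subseteq\omega_1$ and $\alpha<\omega_1$ put
\[
s^P_\alpha=p_\alpha[P\cap\alpha],\qquad \Phi_{P,\alpha}=\Psi_{s^P_\alpha}.
\]

\begin{claim}\label{claim:limit}
For every $q\in Q(X,A)$, both $\Phi_{P,\alpha}(q)$ and
$\Phi_{P,\alpha}^{-1}(q)$ are eventually constant as functions of
$\alpha<\omega_1$.
\end{claim}

\begin{proof}
Take $f$ for $q$ as in Lemma~\ref{lem:moves}\ref{it:fix}, and $\gamma$ with
$f\leq^*f_\gamma$. For $\alpha>\gamma$, the set $s^P_\alpha$ is the disjoint
union of $t=p_\alpha[P\cap\gamma]$ and
$u=p_\alpha[P\cap(\alpha\setminus\gamma)]$. By Claim~\ref{claim:formula},
$t=^*s^P_\gamma$ and $f\leq^*u$. So $\Psi_t=\Phi_{P,\gamma}$ and $\Psi_u(q)=q$,
and \eqref{eq:union} gives
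\[
\Phi_{P,\alpha}^{\pm1}(q)=\Psi_t^{\pm1}\Psi_u^{\pm1}(q)
=\Phi_{P,\gamma}^{\pm1}(q).\qedhere
\]
\end{proof}

Let $\Phi_P(q)$ and $\Phi'_P(q)$ be these two eventual values. On any finite
subset of $Q(X,A)$, the maps $\Phi_P$ and $\Phi_P'$ agree with
$\Phi_{P,\alpha}$ and $\Phi_{P,\alpha}^{-1}$ for all large $\alpha$. They are
therefore mutually inverse $*$-homomorphisms, and $\Phi_P\in\Aut(Q(X,A))$.

Suppose now that $P,R\subseteq\omega_1$ and $P\setminus R$ is infinite. Choose
$\gamma<\omega_1$ such that $S=(P\setminus R)\cap\gamma$ is infinite, and take
$q$ as in Lemma~\ref{lem:moves}\ref{it:separate} for $s=p_\gamma[S]$. Let
$\alpha>\gamma$. By Claim~\ref{claim:formula}, $s=^*p_\alpha[S]$. The function
$p_\alpha[S]$ is contained in $s^P_\alpha$, and its domain $e_\alpha[S]$ is
disjoint from $\dom(s^R_\alpha)=e_\alpha[R\cap\alpha]$. Hence
$\Phi_{P,\alpha}(q)\neq\Phi_{R,\alpha}(q)$. This holds for every
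$\alpha>\gamma$, so $\Phi_P\neq\Phi_R$.

Thus $\Phi_P=\Phi_R$ implies $P=^*R$. Each $=^*$-class of subsets of $\omega_1$
has size $\aleph_1$, so there are $2^{\aleph_1}$ classes, and the theorem
follows.
\end{proof}

\begin{remark}
If $X$ is Polish, then $C(X^*)$ has size $\mathfrak c$ and $X$ has at most
$\mathfrak c$ continuous self-maps. Under CH, Theorem~\ref{thm:main} and
Gelfand duality thus already show that the remainder of a flexible Polish space
has exactly $2^{\mathfrak c}$ nontrivial homeomorphisms, as in \cite{Vig17}.
The next proposition is needed only when this count is unavailable.
\end{remark}

\begin{proposition}\label{prop:nontrivial}
In the construction above, let $A=\CC$ and let $P$ be uncountable. Then the
homeomorphism of $X^*$ dual to $\Phi_P$ is nontrivial.
\end{proposition}

\begin{proof}
Suppose that it is the restriction of $\beta F$, with $F\colon X\to X$
continuous. Then $\Phi_P(\pi(g))=\pi(g\circ F)$ for all $g\in C_b(X)$, and $F$
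is proper because $\beta F$ maps $X^*$ into $X^*$. Let
\[
E=\{(n,m)\mid F\text{ and }\phi_{n,m}\text{ agree on }Y_n\}.
\]
For fixed $n$ the maps $\phi_{n,m}$ converge to the identity without being
equal to it, so $(n,m)\in E$ for only finitely many $m$. Choose $\gamma$ such
that, for almost all $n$, $f_\gamma(n)$ exceeds all these $m$. Then choose
$\alpha>\gamma$ such that $P\cap(\alpha\setminus\gamma)$ is infinite. By
Claim~\ref{claim:formula}, the function $s=s^P_\alpha\setminus E$ is infinite.

For $n\in\dom(s)$ pick $x_n\in Y_n$ such that $y_n=h_s(x_n)$ differs from
$z_n=F(x_n)$. Both $(y_n)$ and $(z_n)$ eventually leave every compact set.
Choosing indices one at a time, we find an infinite $I\subseteq\dom(s)$ for
which the closed sets $\{y_n\}_{n\in I}$ and $\{z_n\}_{n\in I}$ are disjoint.
Take $g\in C_b(X)$ equal to $1$ on the first and to $0$ on the second. Take
$\delta>\alpha$ with $\Phi_P(\pi(g))=\Phi_{P,\delta}(\pi(g))$, and let
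$t=s^P_\delta$. Then $g\circ h_t-g\circ F\in C_0(X)$. But $s\subseteq^*t$ by
Claim~\ref{claim:formula}, so this function equals $1$ at $x_n$ for almost all
$n\in I$, a contradiction.
\end{proof}

Theorem~\ref{thmi:A} is a special case of the following corollary, by
Remark~\ref{rem:manifolds}.

\begin{corollary}
If $\mathfrak d=\aleph_1$ and $X$ is flexible, then $X^*$ has at least
$2^{\aleph_1}$ nontrivial homeomorphisms.
\end{corollary}

\begin{proof}
The uncountable subsets of $\omega_1$ fall into $2^{\aleph_1}$ classes modulo
$=^*$. Representatives of these classes give distinct homeomorphisms by the
proof of Theorem~\ref{thm:main}, and all of them are nontrivial by
Proposition~\ref{prop:nontrivial}.
\end{proof}

\begin{thebibliography}{FGVV22}

\bibitem[Bek91]{Bek91}
M.~Bekkali, \emph{Topics in set theory}, Lecture Notes in Mathematics,
vol.~1476, Springer, Berlin, 1991. Notes on lectures by S.~Todorcevic.

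\bibitem[Cas24]{Cas24}
M.~Casarosa, \emph{Nonvanishing derived limits without scales},
arXiv:2404.08983, 2024.

\bibitem[CF14]{CF14}
S.~Coskey and I.~Farah, \emph{Automorphisms of corona algebras, and group
cohomology}, Trans. Amer. Math. Soc. \textbf{366} (2014), no.~7, 3611--3630.

\bibitem[DSV89]{DSV89}
A.~Dow, P.~Simon, and J.~E. Vaughan, \emph{Strong homology and the proper
forcing axiom}, Proc. Amer. Math. Soc. \textbf{106} (1989), no.~3, 821--828.

\bibitem[Far11]{Far11}
I.~Farah, \emph{All automorphisms of the Calkin algebra are inner}, Ann. of
Math. (2) \textbf{173} (2011), no.~2, 619--661.

\bibitem[Far26]{Far26}
I.~Farah, \emph{Applications of the Gelfand--Naimark duality},
arXiv:2603.10957, 2026.

\bibitem[FGVV22]{FGVV}
I.~Farah, S.~Ghasemi, A.~Vaccaro, and A.~Vignati, \emph{Corona rigidity},
arXiv:2201.11618, 2022.

\bibitem[FS16]{FS16}
I.~Farah and S.~Shelah, \emph{Rigidity of continuous quotients}, J. Inst. Math.
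Jussieu \textbf{15} (2016), no.~1, 1--28.

\bibitem[Har92]{Har92}
K.~P. Hart, \emph{The \v{C}ech--Stone compactification of the real line},
Recent progress in general topology (Prague, 1991), North-Holland, Amsterdam,
1992, pp.~317--352.

\bibitem[Kun80]{Kun80}
K.~Kunen, \emph{Set theory. An introduction to independence proofs},
North-Holland, Amsterdam, 1980.

\bibitem[PW07]{PW07}
N.~C. Phillips and N.~Weaver, \emph{The Calkin algebra has outer
automorphisms}, Duke Math. J. \textbf{139} (2007), no.~1, 185--202.

\bibitem[Rud56]{Rud56}
W.~Rudin, \emph{Homogeneity problems in the theory of \v{C}ech
compactifications}, Duke Math. J. \textbf{23} (1956), 409--419.

\bibitem[Tod89]{Tod89}
S.~Todorcevic, \emph{Partition problems in topology}, Contemporary Mathematics,
vol.~84, Amer. Math. Soc., Providence, RI, 1989.

\bibitem[Tod07]{Tod07}
S.~Todorcevic, \emph{Walks on ordinals and their characteristics}, Progress in
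Mathematics, vol.~263, Birkh\"auser, Basel, 2007.

\bibitem[Vig17a]{Vig17}
A.~Vignati, \emph{Nontrivial homeomorphisms of \v{C}ech--Stone remainders},
M\"unster J. Math. \textbf{10} (2017), 189--200. Numbering as in
arXiv:1609.02616.

\bibitem[Vig17b]{VigTh}
A.~Vignati, \emph{Logic and C*-algebras: set theoretical dichotomies in the
theory of continuous quotients}, Ph.D. thesis, York University, 2017,
arXiv:1706.06393.

\bibitem[Vig22]{Vig22}
A.~Vignati, \emph{Rigidity conjectures for continuous quotients}, Ann. Sci.
\'Ec. Norm. Sup\'er. (4) \textbf{55} (2022), no.~6, 1687--1738.

\end{thebibliography}
\end{document}
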